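\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\supp}{supp}

\title[Finite Markov bases up to symmetry]{The hierarchical models with finite \\ Markov bases up to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The independent set theorem of Hillar and Sullivant says that a hierarchical model has a finite Markov basis up to symmetry when the variables whose numbers of levels grow are pairwise nonadjacent. We replace this sufficient condition by one that is necessary and sufficient. Every simplicial complex has a combinatorially defined set of \emph{tangled} edges, and finiteness holds exactly when no tangled edge joins two growing variables. The criterion is valid for each choice of the remaining table dimensions, including the binary one. We also give explicit upper and lower bounds on the degrees of Markov and Gr\"obner bases, and we determine when the Graver basis is finite up to symmetry.
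\end{abstract}

\maketitle

\section{Introduction}

A hierarchical model for $r_1\times\cdots\times r_m$ contingency tables is specified by a simplicial complex $\Gamma$ on $[m]=\{1,\dots,m\}$, whose faces list the marginals to be held fixed. A Markov basis is a set of moves that connects any two tables with the same marginals. Equivalently, it is a binomial generating set of the toric ideal of the model \cite{DS}. Suppose that the dimensions $r_t$ with $t$ in a set $T\subseteq[m]$ tend to infinity while the others stay fixed. For some pairs $(\Gamma,T)$, finitely many moves give a Markov basis for all table sizes once the levels of the variables are permuted. For other pairs, new moves are needed forever.

We determine which alternative holds for every pair $(\Gamma,T)$. A complex is \emph{irreducible} if it is not the union of two proper induced subcomplexes whose vertex sets meet in a face. The \emph{star} of a vertex is the set of facets that contain it. Call an edge $\{u,v\}$ of $\Gamma$ \emph{tangled} if it lies in an irreducible induced subcomplex in which the stars of $u$ and $v$ are incomparable under inclusion.

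\begin{thm}\label{thm:main}
Let $T\subseteq[m]$ and fix any values $r_s\ge2$ for $s\notin T$. The hierarchical model of $\Gamma$ has a finite Markov basis up to symmetry, as $r_t\to\infty$ for all $t\in T$, if and only if $T$ contains no tangled edge of $\Gamma$.
\end{thm}

In particular, the answer does not depend on the fixed dimensions, and finiteness holds for $T$ as soon as it holds for all two-element subsets of $T$. Behind Theorem \ref{thm:main} is an estimate in which no set $T$ appears. Write $\md(\Gamma,r)$ for the least $D$ such that the toric ideal is generated in degree at most $D$. Write $\gd(\Gamma,r)$ for the least $D$ such that it has a Gr\"obner basis of degree at most $D$.

\begin{thm}\label{thm:degree}
Let $r_1,\dots,r_m\ge 2$. If $\Gamma$ has no tangled edge, then $\gd(\Gamma,r)\le2$. Otherwise, let $\mu$ be the maximum of $\min(r_u,r_v)$ over the tangled edges $\{u,v\}$. Then
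\[
2\mu\ \le\ \md(\Gamma,r)\ \le\ \gd(\Gamma,r)\ \le\ 2^{\,\mu^{(m+1)(m+2)}}.
\]
\end{thm}

Finiteness for $\#T=1$ is due to Santos and Sturmfels \cite{SS} and to Ho\c{s}ten and Sullivant \cite{HoS07}. Hillar and Sullivant \cite[Theorem 4.7]{HS} proved it when $T$ contains no edge of $\Gamma$ at all. Their proof of this \emph{independent set theorem} rests on Higman's lemma and supplies no degree bound. Draisma, Eggermont, Krone, and Leykin \cite{DEKL} extended it to equivariant monomial maps in which each target variable has at most one unbounded index. For hierarchical models, that hypothesis again says that $T$ is independent. Le and R\"omer \cite{LR} gave a version for the limiting lattice.

When $T$ contains edges, finiteness was known for decomposable complexes \cite{Do}, for sets $T$ whose vertices all have the same star \cite{ADP}, and for complexes glued from known cases along faces \cite{HoS02,DoS}. The standard negative example is the model of no three-way interaction \cite{DS,DO}. We know of no earlier necessary and sufficient condition. Both directions of Theorem \ref{thm:main} go past these results, and the upper bounds make the independent set theorem itself effective.

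The main difficulty is necessity when the fixed variables have only two levels. Section \ref{sec:sweeps} isolates it as a statement about graphs, Theorem \ref{thm:signal}, which builds a signed binary table that passes information between two sets of vertices without being seen by a given family of marginals. Section \ref{sec:upper} introduces hierarchical models formally and proves the upper bound, Theorem \ref{thm:upper}. Section \ref{sec:apps} proves the lower bound, deduces Theorems \ref{thm:main} and \ref{thm:degree}, and settles the same problem for Graver bases (Theorem \ref{thm:graver}). Section \ref{sec:further} lists some open questions.

\section{Sweeps and Signed Tables}\label{sec:sweeps}

This section is purely combinatorial. Its one result needed later is Theorem \ref{thm:signal}.

Let $H$ be a finite graph with vertex set $W$, and let $F,G\subseteq W$. A set of vertices \emph{separates} if it meets every path from $F$ to $G$, including paths with a single vertex. Let $K$ be a nonempty family of cliques of $H$ that is closed under taking subsets.

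For $U\subseteq W$, a \emph{signed table} on $U$ is a function $z:\{0,1\}^U\to\Z$. Its marginal $z|_E$ on $E\subseteq U$ is obtained by summing over the coordinates outside $E$. For a function $f$ on $\{0,1\}^U$, put $\langle z,f\rangle=\sum_x z(x)f(x)$. A \emph{$K$-function} is a sum of functions, each depending only on the coordinates in one member of $K$. A point $x\in\{0,1\}^U$ is \emph{compatible} with $z$ if, for every edge $e\subseteq U$ of $H$, some point of $\supp z$ agrees with $x$ on $e$.

\begin{thm}\label{thm:signal}
Suppose that no member of $K$ separates. Then there are a set $U\subseteq W$, a signed table $z$ on $U$, and functions $f,g,h:\{0,1\}^U\to\Z$ such that:
\begin{enumerate}
\item $f$ depends only on the coordinates in $F$, $g$ depends only on those in $G$, and $h$ is a $K$-function;
\item $z|_{\kappa\cap U}=0$ for all $\kappa\in K$, and $\langle z,g\rangle\ne0$;
\item $\varphi=g-f-h$ vanishes on $\supp z$, and $\varphi(x)\ge0$ for all $x$ compatible with $z$.
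\end{enumerate}
\end{thm}

\begin{ex}\label{ex:square}
Let $H$ have edges $12,13,24,34$, and let $F=\{1\}$, $G=\{4\}$, and $K=\{\emptyset,\{2\},\{3\}\}$. Take
\[
z=e_{0000}-e_{1101}-e_{0011}+e_{0111},\qquad f=x_1,\quad g=x_4,\quad h=x_3.
\]
The marginals of $z$ on $\{2\}$ and $\{3\}$ vanish, and $\langle z,g\rangle=-1$. A compatible point satisfies $x_1\le x_2\le x_4$, $x_3\le x_4$, and $x_1+x_3\le1$. Therefore $x_4-x_1-x_3\ge0$, with equality on $\supp z$. \qed
\end{ex}

For the rest of the section, assume that no member of $K$ separates. The table $z$ will be built along a sequence of vertex sets that moves from $F$ to $G$.

\begin{defn}[Sweeps]
Let $F_0,\dots,F_n\subseteq W$ with $n\ge0$, and put $A_i=F_{i-1}\setminus F_i$ and $B_i=F_i\setminus F_{i-1}$ for $i\in[n]$. The sequence is a \emph{sweep} if
\begin{enumerate}
\item[(S1)] $F_0\subseteq F$, $F_n\subseteq G$, and no $F_i$ belongs to $K$;
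\item[(S2)] $A_i$ and $B_i$ are nonempty, and $B_i$ is disjoint from $F_0\cup\dots\cup F_{i-1}$;
\item[(S3)] each vertex of $A_i$ is adjacent to all vertices of $B_i$, and to no vertex of $B_j$ for $j>i$.
\end{enumerate}
\end{defn}

By (S2), a vertex that occurs in a sweep occurs in a run of consecutive sets $F_i$. It lies in exactly one $B_i$ unless it is in $F_0$, and in exactly one $A_i$ unless it is in $F_n$. The next proof amounts to climbing the lattice of minimal separators, which goes back to Escalante \cite{Es}.

\begin{lemma}\label{lem:exist}
A sweep exists.
\end{lemma}

\begin{proof}
Add to $H$ a vertex $\omega$ whose neighbors are the vertices of $G$. For a vertex set $C$, let $\partial C$ be the set of vertices outside $C$ with a neighbor in $C$. If $\omega\in C$ and $C\cap F=\emptyset$, then $\partial C$ separates, so $\partial C\notin K$. We construct connected sets $C_0\supsetneq C_1\supsetneq\cdots$ of this kind and put $F_i=\partial C_i$.

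Let $C_0$ be the component of $\omega$ after $F$ is deleted. Then $F_0\subseteq F$. Suppose that $C_{i-1}$ has been defined. If $F_{i-1}\subseteq G$, stop. Otherwise, for $w\in F_{i-1}\setminus G$, delete the neighbors of $w$ from $C_{i-1}$, and let $C(w)$ be the component of $\omega$ in what remains. Choose $w$ with $\#C(w)$ as large as possible, and set $C_i=C(w)$. Since $w$ has a neighbor in $C_{i-1}$, we have $C_i\subsetneq C_{i-1}$. So the process stops, and (S1) holds.

We have $w\in A_i$. Since $F_i\subseteq C_{i-1}\cup F_{i-1}$, we also have $B_i=F_i\cap C_{i-1}$. This set is nonempty because $C_{i-1}$ is connected. It misses $F_j$ for $j<i$ because $C_{i-1}\subseteq C_j$. This proves (S2).

Let $a\in A_i$. Then $a$ has no neighbor in $C_i$, and hence none in $B_j\subseteq C_i$ for $j>i$. It also follows that $a\notin G$ and $C_i\subseteq C(a)$, so $C_i=C(a)$ by the choice of $w$. A vertex of $B_i$ lies in $C_{i-1}\cap\partial C(a)$, so it is one of the vertices deleted in forming $C(a)$. Thus it is adjacent to $a$, which proves (S3).
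\end{proof}

Fix a sweep for which $U=F_0\cup\dots\cup F_n$ has as few elements as possible. A \emph{thread} is a sequence $w_0,\dots,w_l$ with $l\ge0$, $w_0\in F_0$, and $w_l\in F_n$, for which there are indices $i_1<\dots<i_l$ with $w_{k-1}\in A_{i_k}$ and $w_k\in B_{i_k}$. The vertices of a thread are distinct, and none of them lies in $A_i\cup B_i$ when $i\notin\{i_1,\dots,i_l\}$.

\begin{lemma}\label{lem:thread}
Every $\kappa\in K$ is disjoint from some thread.
\end{lemma}

\begin{proof}
By (S1), $\kappa$ contains no $F_i$. This settles the case $n=0$. If $n\geq 1$, let $i$ be the largest index such that $\kappa$ meets $B_i$, or let $i=1$ if there is none. Then $\kappa$ misses $B_j$ for $j>i$. As $\kappa$ is a clique, (S3) shows that it misses $A_j$ for $j<i$.

Since $\kappa$ contains neither $F_{i-1}$ nor $F_i$, it omits either a vertex of $F_{i-1}\cap F_i$, or both a vertex of $A_i$ and a vertex of $B_i$. Start with this vertex or pair of vertices. While the first vertex is not in $F_0$, it lies in some $B_j$ with $j<i$, and we put a vertex of $A_j$ before it. While the last vertex is not in $F_n$, it lies in some $A_j$ with $j>i$, and we put a vertex of $B_j$ after it. The result is a thread that avoids $\kappa$.
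\end{proof}

Call $w\in F_i$ \emph{critical in} $F_i$ if $F_i\setminus\{w\}\in K$. The minimality of $U$ is used only in the following lemma.

\begin{lemma}\label{lem:critical}
Let $k\ge1$ and $1\le i_0<i_1<\dots<i_k\le n$, and let $w_j\in B_{i_{j-1}}\cap A_{i_j}$ for $j\in[k]$. Suppose that $\#B_{i_0}\ge2$, that $\#A_{i_k}\ge2$, and that $\#A_{i_j}=\#B_{i_j}=1$ for $0<j<k$. Then some $w_j$ is critical in some $F_i$.
\end{lemma}

\begin{proof}
Suppose not, and delete $w_1,\dots,w_k$ from all the $F_i$. We have $w_j\in F_i$ exactly when $i_{j-1}\le i<i_j$. So each $F_i$ loses at most one vertex and stays outside $K$. For $0<j<k$, the sets with indices $i_j-1$ and $i_j$ become equal, and we discard the repetition. All other sets $A_i$ and $B_i$ remain nonempty. This gives a sweep with fewer vertices, a contradiction.
\end{proof}

A \emph{literal} of $w$ is one of the functions $x_w$ and $1-x_w$. Given a literal $\ell_b$ of each $b\in B_1\cup\dots\cup B_n$, define $0/1$-valued functions
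\[
p_i=\max_{a\in A_i}x_a,\qquad q_i=\prod_{b\in B_i}\ell_b\qquad(i\in[n]).
\]

\begin{prop}\label{prop:literals}
Let $g=\prod_{w\in F_n}x_w$. One can choose the literals $\ell_b$, a function $f$ of the coordinates in $F_0$, and a $K$-function $h$, both integer valued, so that $\varphi=g-f-h$ has the following properties. If $p_i(x)\le q_i(x)$ for all $i$, then $\varphi(x)\ge0$. If $p_i(x)=q_i(x)$ for all $i$, then $\varphi(x)=0$.
\end{prop}

\begin{proof}
A \emph{formula} on a set of vertices is a partition of the set into blocks, together with a literal $\lambda_w$ of each vertex. Its value is the function $\prod_C\max_{w\in C}\lambda_w$, where $C$ runs over the blocks. We use the same symbol for a formula and its value. We construct formulas
\[
s_n,\ s_n',\ s_{n-1},\ s_{n-1}',\ \dots,\ s_1',\ s_0
\]
in this order, where $s_i$ and $s_i'$ are formulas on $F_i$. The formula $s_n$ has singleton blocks and literals $x_w$, so its value is $g$.

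\emph{From $s_i$ to $s_i'$.} Treat in turn each block $C$ that contains a vertex critical in $F_i$, and choose one such vertex $w$. Break $C$ into singletons, keep the literal of $w$, and replace $\lambda_c$ by $1-\lambda_c$ for the other $c\in C$. With an empty maximum read as $0$, we have
\[
\max_{c\in C}\lambda_c=\lambda_w\prod_{c\in C\setminus\{w\}}(1-\lambda_c)+\max_{c\in C\setminus\{w\}}\lambda_c .
\]
So this operation changes the value by a function of the coordinates in $F_i\setminus\{w\}\in K$. Hence $s_i-s_i'$ is a $K$-function.

\emph{From $s_i'$ to $s_{i-1}$.} For $b\in B_i$, let $\ell_b$ be the literal of $b$ in $s_i'$. Give each $a\in A_i$ the literal $x_a$. If $B_i=\{b\}$, replace $b$ within its block by the vertices of $A_i$. If $\#B_i\ge2$, we claim that every vertex of $B_i$ is a singleton block of $s_i'$, and we replace these blocks by the one block $A_i$.

To prove the claim, call a vertex $w$ \emph{bound} if $w\in B_j$ for some $j\ge i$ and its block in $s_j'$ is not a singleton. In both steps of the construction, a singleton block stays a singleton for as long as its vertex is present. So a bound vertex $w\in B_j$ is a singleton in none of the formulas constructed so far. It follows that $w$ is not critical in any set of the sweep, and that $w\notin F_n$. Thus $w\in A_{j'}$ for some $j'>j$. If $A_{j'}=\{w\}$, then $B_{j'}$ consists of a single bound vertex, for otherwise $w$ would be a singleton in $s_{j'-1}$. Now suppose that $\#B_i\ge2$ and that $w_1\in B_i$ is bound. Repeating the last observation gives bound vertices $w_1,\dots,w_k$ that satisfy the hypotheses of Lemma \ref{lem:critical} with $i_0=i$. None of them is critical, which contradicts that lemma. This proves the claim.

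In both cases of the second step, there are $0/1$-valued functions $\psi,\psi'$ with
\[
s_i'=\psi\cdot\max(q_i,\psi'),\qquad s_{i-1}=\psi\cdot\max(p_i,\psi').
\]
(When $\#B_i\ge2$, take $\psi'=0$.) So $s_i'-s_{i-1}$ is nonnegative where $p_i\le q_i$, and is zero where $p_i=q_i$. Put $f=s_0$ and $h=\sum_{i=1}^n(s_i-s_i')$. Then $g-f-h=\sum_{i=1}^n(s_i'-s_{i-1})$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signal}]
Take $f,g,h$ and the literals from Proposition \ref{prop:literals}, so that (1) holds. Define
\[
z(x)=\prod_{w\in U}(-1)^{x_w}\ \prod_{i=1}^n\bigl(1-p_i(x)-q_i(x)\bigr).
\]
Then $z(x)\ne0$ exactly when $p_i(x)=q_i(x)$ for all $i$. Hence $\varphi$ vanishes on $\supp z$. The inequality $p_i\le q_i$ is equivalent to the inequalities $x_a\le\ell_b$ for all $a\in A_i$ and $b\in B_i$. By (S3), each of these involves only the ends of one edge of $H$. They hold on $\supp z$, and hence at every compatible point. This proves (3).

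Let $\kappa\in K$, and let $w_0,\dots,w_l$ be a thread that avoids $\kappa$, with indices $i_1,\dots,i_l$. Fix all coordinates off the thread. The factor $1-p_{i_k}-q_{i_k}$ becomes an affine linear function of $x_{w_{k-1}}$ and $x_{w_k}$, and the other factors $1-p_i-q_i$ become constants. Their product is a polynomial of degree at most $l$ in $l+1$ variables. Each of its monomials omits a variable, so its alternating sum over $\{0,1\}^{l+1}$ is zero. Thus the marginal of $z$ on the complement of the thread vanishes, and so does $z|_{\kappa\cap U}$.

Finally, sum $z$ over the coordinates in $A_1$, then over those in $A_2$, and so on. The coordinates in $A_i$ occur in no factor $1-p_j-q_j$ with $j>i$. Since $A_i\neq\emptyset$, and $1-p_i$ is the indicator function of $x_{A_i}=0$, we have
\[
\sum_{x_{A_i}}\ \prod_{a\in A_i}(-1)^{x_a}\,(1-p_i-q_i)=1 .
\]
So the $i$th summation simply removes the $i$th factor and the signs indexed by $A_i$. We are left with $z|_{F_n}=\prod_{w\in F_n}(-1)^{x_w}$. Therefore $\langle z,g\rangle=\pm1$, which completes the proof of (2).
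\end{proof}

\section{Moves, Laminar Sets, and Upper Bounds}\label{sec:upper}

In this section we fix notation for hierarchical models and bound the degrees of their Gr\"obner bases. We reduce to irreducible complexes, where the absence of tangled edges arranges the growing variables in a tree.

Let $\Gamma$ be a simplicial complex with vertex set $[m]$, so that every singleton is a face, and let $r_1,\dots,r_m\ge2$. For $E\subseteq[m]$, put $R_E=\prod_{i\in E}[r_i]$, and write $R=R_{[m]}$. A \emph{table} is an element $X\in\N^R$, and $X|_E\in\N^{R_E}$ is its marginal on $E$. The \emph{fiber} of $X$ is the set of tables with the same marginals as $X$ on all faces. A \emph{move} is a vector $b=b^+-b^-\in\Z^R$ with $b|_E=0$ for all $E\in\Gamma$. Its \emph{degree} is $\|b^+\|_1=\|b^-\|_1$.

A set of moves is a \emph{Markov basis} if any two tables in a fiber are joined by a walk in that fiber whose steps belong to the set. It is a \emph{Gr\"obner basis} for a term order on $\N^R$ if every table that is not least in its fiber can be changed into a smaller table by one of the moves. These definitions agree with those for the toric ideal \cite{DS}, \cite[Ch.~5]{St}, and $\md(\Gamma,r)\le\gd(\Gamma,r)$. A sum of integer vectors is \emph{conformal} if no cancellation occurs in any coordinate. The \emph{Graver basis} consists of the nonzero moves that are not conformal sums of two nonzero moves. Every move is a conformal sum of Graver basis elements.

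Write $\Gamma_V$ for the subcomplex induced on $V\subseteq[m]$. A \emph{decomposition} of $\Gamma$ is a pair of proper subsets $V_1,V_2$ of its vertex set such that $V_1\cap V_2\in\Gamma$ and every face lies in $V_1$ or in $V_2$. Thus $\Gamma$ is irreducible when it has no decomposition. In that case, deleting the vertices of a face leaves a graph that is connected or empty.

We shall use the following fact more than once. If tables on $V_1$ and $V_2$ have the same marginal on $V_1\cap V_2$, then they are marginals of one table on $V_1\cup V_2$. To construct such an \emph{amalgam}, view both tables as multisets of cells and pair off cells that agree on $V_1\cap V_2$.

The next lemma is known \cite{HoS02}; see \cite{DoS} for the version for Markov bases. We include the short proof.

\begin{lemma}\label{lem:glue}
If $(V_1,V_2)$ is a decomposition of $\Gamma$, then
\[
\gd(\Gamma,r)\le\max\{2,\ \gd(\Gamma_{V_1},r_{V_1}),\ \gd(\Gamma_{V_2},r_{V_2})\}.
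\]
\end{lemma}

\begin{proof}
Choose term orders $\prec_1,\prec_2$ that attain the two degrees on the right. Regard a table as a list of matrices indexed by $R_{V_1\cap V_2}$, with rows $R_{V_1\setminus V_2}$ and columns $R_{V_2\setminus V_1}$. Compare tables first by their $V_1$-marginals under $\prec_1$, then by their $V_2$-marginals under $\prec_2$, and then lexicographically, matrix by matrix and row by row.

Let $X$ be a table that is not least in its fiber. Suppose that $X|_{V_1}$ is not least in its $\Gamma_{V_1}$-fiber. Then there is a move $b$ of $\Gamma_{V_1}$, of degree at most $\gd(\Gamma_{V_1},r_{V_1})$, with $b^+\le X|_{V_1}$ and $b^-\prec_1b^+$. Choose a table $X_0\le X$ with $X_0|_{V_1}=b^+$, and replace it by an amalgam of $b^-$ and $X_0|_{V_2}$. This decreases $X$ by a move of degree at most $\deg b$. The same argument applies to $V_2$. If both marginals are least, then they are also the marginals of the least table in the fiber of $X$. Some matrix of $X$ is then not least among the matrices with its row and column sums. A move of degree $2$ decreases it, since the $2\times2$ minors of a generic matrix are a lexicographic Gr\"obner basis.
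\end{proof}

The second ingredient is a norm bound for systems of equations shaped like a tree. It is a variant of the bound of Eisenbrand, Hunkenschr\"oder, and Klein for tree-fold integer programs \cite{EHK}, and we follow their argument. It uses the Steinitz lemma \cite{GS}: vectors in $\R^d$ of norm at most $M$ and with sum zero can be ordered so that all partial sums have norm at most $dM$. This holds for any norm.

\begin{lemma}\label{lem:tree}
Let $d\ge1$, and consider a finite rooted tree of height at most $\delta$. Suppose that each node carries finitely many unknowns and at most $d$ homogeneous linear equations. Suppose also that the equations at a node have coefficients in $\{0,\pm1\}$ and involve only the unknowns of that node and of its children. Then every integer solution is a conformal sum of integer solutions of $1$-norm at most $(3d)^{(d+1)^{\delta+1}}$.
\end{lemma}

\begin{proof}
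Put $M_{-1}=1$ and $M_\delta=M_{\delta-1}(2dM_{\delta-1}+1)^d$. Then $3dM_\delta\le(3dM_{\delta-1})^{d+1}$, so $M_\delta\le(3d)^{(d+1)^{\delta+1}}$. We prove the statement with the bound $M_\delta$, by induction on $\delta\ge0$.

Given a solution, decompose its restriction to the subtree of each child of the root by induction, and split its part at the root into signed unit vectors. This writes the solution as a conformal sum of pieces of $1$-norm at most $M=M_{\delta-1}$. Each piece satisfies all equations except possibly those at the root. Evaluating the root equations on the pieces gives vectors in $\Z^d$ of maximum norm at most $M$ and with sum zero. Partition them into minimal nonempty subfamilies with sum zero, and order each subfamily by the Steinitz lemma. By minimality, its nonempty partial sums are distinct integer points of $[-dM,dM]^d$. So it has at most $(2dM+1)^d$ members. The corresponding pieces add up to a solution of $1$-norm at most $M_\delta$.
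\end{proof}

\begin{defn}[Laminar sets]
A set $T\subseteq[m]$ is \emph{laminar} in $\Gamma$ if the stars of any two adjacent vertices of $T$ are comparable under inclusion.
\end{defn}

Independent sets are laminar. The same condition defines the hierarchical queries of database theory \cite{DaS}. For any $T\subseteq[m]$, put
\begin{equation}\label{eq:D}
d=(\#T+1)\prod_{s\notin T}r_s,\qquad \delta=\max_{E\in\Gamma}\#(E\cap T),\qquad D=(3d)^{(d+1)^{\delta+1}}.
\end{equation}
These numbers do not involve the $r_t$ with $t\in T$. In the next proof, the idea of comparing $\Gamma$ with a larger decomposable complex comes from \cite{HS}. The last step lifts moves along a marginal map, in the manner of \cite{RS}.

\begin{prop}\label{prop:laminar}
If $T$ is laminar in $\Gamma$, then $\gd(\Gamma,r)\le D$. If the stars of the vertices of $T$ form a chain, then every element of the Graver basis has degree at most $D$.
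\end{prop}

\begin{proof}
Order $T$ so that the sizes of the stars weakly decrease. For $t\in T$, let $P_t$ consist of $t$ and the earlier vertices of $T$ adjacent to $t$. By laminarity, $P_t$ is the set of $t'\le t$ in $T$ whose star contains that of $t$. In particular, $P_t$ lies in every facet that contains $t$. Let $\pi(t)$ be the last element of $P_t\setminus\{t\}$, or $0$ if there is none, and put $P_0=\emptyset$. Then $P_t=P_{\pi(t)}\cup\{t\}$. Indeed, inclusion of stars is transitive, and any two vertices of $P_t$ are adjacent. Moreover, each facet $E$ satisfies $E\cap T=P_t$, where $t$ is the last element of $E\cap T$, or $0$ if this set is empty.

Put $S=[m]\setminus T$ and $V_t=S\cup P_t$ for $t\in T\cup\{0\}$. Let $\Gamma'\supseteq\Gamma$ be the complex generated by the sets $V_t$. It is built from the simplex $V_0$ by adding the vertices $t\in T$ in order, each time gluing the simplex $V_t$ along the face $V_{\pi(t)}$. A simplex has no nonzero moves, so Lemma \ref{lem:glue} gives $\gd(\Gamma',r)\le2$. Let $\prec'$ be a term order that attains this bound.

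Consider families $y=(y_t)_{t\in T\cup\{0\}}$ with $y_t\in\Z^{R_{V_t}}$. Call $y$ \emph{consistent} if $y_t|_{V_{\pi(t)}}=y_{\pi(t)}$ for all $t\in T$. Call it \emph{null} if, in addition, $y_t|_E=0$ whenever $E$ is a facet of $\Gamma$ with $E\cap T=P_t$. For $X\in\Z^R$, the family $y(X)=(X|_{V_t})_t$ is consistent, and it is null exactly when $X$ is a move of $\Gamma$. By repeated amalgamation, every nonnegative consistent family equals $y(X)$ for some table $X$.

We claim that every null family is a conformal sum of null families of $1$-norm at most $D$. Form the tree whose nodes are the pairs $(t,j)$ with $t\in T\cup\{0\}$ and $j\in R_{P_t}$. The parent of $(t,j)$, for $t\ne0$, is $(\pi(t),j')$, where $j'$ is the restriction of $j$. This tree has height $\delta$. The unknowns at $(t,j)$ are the entries of the slice $y_{t,j}\in\Z^{R_S}$ of $y_t$. A family is null exactly when two kinds of equations hold at every node $(t,j)$:
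\begin{itemize}
\item for each $c$ with $\pi(c)=t$, the slice $y_{t,j}$ is the sum of the slices at the children of $(t,j)$ with first entry $c$;
\item $y_{t,j}|_{E\cap S}=0$ for each facet $E$ with $E\cap T=P_t$.
\end{itemize}
There are at most $\#T\cdot\#R_S$ scalar equations of the first kind. Of the second kind we keep a maximal linearly independent set, which has at most $\#R_S$ members. The claim now follows from Lemma \ref{lem:tree}.

If the stars of $T$ form a chain, then some $V_t$ equals $[m]$. Each null family is then of the form $y(b)$, where the move $b$ is its $t$-th member. So the claim gives the statement about the Graver basis.

In general, order tables by comparing the families $y(X)$ lexicographically and breaking ties with $\prec'$. This is a term order. Let $Y\neq X$ be the least table in the fiber of $X$. If $y(X)=y(Y)$, then a move of $\Gamma'$ of degree at most $2$ decreases $X$, and it is also a move of $\Gamma$. Otherwise, decompose the null family $y(Y)-y(X)$ as in the claim. Some summand $\gamma$ is lexicographically negative, and $\gamma^-\le y(X)$ by conformality. Each unit of $\gamma^-$ can be covered by one unit of $X$, so there is a table $X_0\le X$ with $\|X_0\|_1\le D$ and $\gamma^-\le y(X_0)$. The family $y(X_0)+\gamma$ is nonnegative and consistent, so it equals $y(X_1)$ for some table $X_1$. Then $X_1-X_0$ is a move of degree at most $D$, and $X-X_0+X_1$ is a table smaller than $X$.
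\end{proof}

\begin{thm}\label{thm:upper}
If $T$ contains no tangled edge of $\Gamma$, then $\gd(\Gamma,r)\le D$, with $D$ as in \eqref{eq:D}.
\end{thm}

\begin{proof}
If $\Gamma$ is irreducible, then $T$ is laminar and Proposition \ref{prop:laminar} applies. Otherwise, let $(V_1,V_2)$ be a decomposition. A tangled edge of $\Gamma_{V_i}$ is tangled in $\Gamma$, so $T\cap V_i$ contains none. The numbers $d$ and $\delta$ do not increase on passing to $(\Gamma_{V_i},T\cap V_i)$. The result follows from Lemma \ref{lem:glue} by induction on $m$.
\end{proof}

For an independent set we have $\delta\le1$. So the independent set theorem holds with the explicit degree bound $(3d)^{(d+1)^2}$.

\begin{rmk}
The proofs in \cite{HS,DEKL} show along the way that the limiting toric ring is Noetherian up to symmetry. This fails whenever $T$ contains an edge $\{u,v\}$, tangled or not. Indeed, choose for each $k\ge2$ a monomial whose $\{u,v\}$-marginal is a bipartite cycle of length $2k$. None of these monomials divides a permuted copy of another. So Theorem \ref{thm:upper} cannot be obtained from that kind of Noetherianity.
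\end{rmk}

\section{Applications to Markov and Graver Bases}\label{sec:apps}

We now use Theorem \ref{thm:signal} to produce fibers that small moves cannot connect, and then prove the main results. The construction generalizes the cycle moves of Diaconis and Sturmfels \cite{DS} for the model of no three-way interaction. The signed table $z$ takes the place of their third variable.

We begin with the setup. Let $\{u,v\}\in\Gamma$, and let $V\supseteq\{u,v\}$ be a set such that the stars of $u$ and $v$ in $\Gamma_V$ are incomparable. Put
\[
W=V\setminus\{u,v\},\qquad K=\{\kappa\subseteq W:\kappa\cup\{u,v\}\in\Gamma\}.
\]
There are $F,G\subseteq W$ such that $F\cup\{u\}$ and $G\cup\{v\}$ are facets of $\Gamma_V$. By the maximality of facets,
\begin{equation}\label{eq:FG}
F\not\subseteq\kappa\quad\text{and}\quad G\not\subseteq\kappa\qquad\text{for all }\kappa\in K.
\end{equation}
Suppose that $H$ is a graph on $W$ in which the members of $K$ are cliques and none of them separates. Let $U,z,f,g,h,\varphi$ be given by Theorem \ref{thm:signal}.

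Identify two levels of each variable in $U$ with $0$ and $1$, and choose a base level for each variable outside $U\cup\{u,v\}$. For a signed table $y$ on $U$, let $y[i,j]\in\Z^R$ be the copy of $y$ in which $u$ has level $i$, $v$ has level $j$, and the remaining variables have their base levels. Let $k=\min(r_u,r_v)$. Let $\mathcal C$ be the set of the $2k$ pairs $(i,i)$ and $(i,i+1)$ with $i\in[k]$, where $k+1$ is read as $1$. Define tables
\[
X=\sum_{i=1}^k\bigl(z^+[i,i]+z^-[i,i+1]\bigr),\qquad Y=\sum_{i=1}^k\bigl(z^-[i,i]+z^+[i,i+1]\bigr).
\]
Call $b\in\Z^R$ \emph{cyclic} if $b=\sum_{(i,j)\in\mathcal C}b_{ij}[i,j]$, where each $b_{ij}$ is a signed table supported on the zero set of $\varphi$. The cyclic vectors form a group, on which $\theta(b)=\langle b_{11},g\rangle$ is additive.

\begin{lemma}\label{lem:cycle}
The vector $X-Y$ is a cyclic move with $\theta(X-Y)\ne0$. Every cyclic move $b$ with $\theta(b)\ne0$ has degree at least $2k$.
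\end{lemma}

\begin{proof}
We have $X-Y=\sum_i(z[i,i]-z[i,i+1])$, which is cyclic and has $\theta=\langle z,g\rangle\ne0$. On a face that omits $u$ or $v$, the marginals of the terms cancel in pairs. If a face $E$ contains both $u$ and $v$, then $E\cap U\in K$, and the marginal of each term is zero. So $X-Y$ is a move.

Let $b$ be a cyclic move. For $\kappa\in K$ with $\kappa\subseteq U$, its marginal on $\kappa\cup\{u,v\}$ vanishes, so $b_{ij}|_\kappa=0$ for all $(i,j)\in\mathcal C$. Hence $\langle b_{ij},h\rangle=0$. Since $\langle b_{ij},\varphi\rangle=0$ as well, the numbers $\langle b_{ij},f\rangle$ and $\langle b_{ij},g\rangle$ have a common value $\theta_{ij}$. The marginals of $b$ on $F\cup\{u\}$ and on $G\cup\{v\}$ also vanish. This gives
\[
\theta_{ii}+\theta_{i,i+1}=0\qquad\text{and}\qquad\theta_{i,i+1}+\theta_{i+1,i+1}=0,
\]
respectively. If $\theta_{11}\ne0$, then all $2k$ signed tables $b_{ij}$ are nonzero. Each has sum zero because $\emptyset\in K$, so each has a positive entry.
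\end{proof}

\begin{thm}\label{thm:lower}
If $\{u,v\}$ is a tangled edge of $\Gamma$, then $\md(\Gamma,r)\ge2\min(r_u,r_v)$.
\end{thm}

\begin{proof}
In the setup above, choose $V$ so that $\Gamma_V$ is irreducible, and let $H$ be the graph of $\Gamma_W$. The members of $K$ are cliques of $H$. For $\kappa\in K$, deleting the face $\kappa\cup\{u,v\}$ from $\Gamma_V$ leaves a connected graph, which meets both $F$ and $G$ by \eqref{eq:FG}. So $\kappa$ does not separate, and the construction applies.

We claim that every table $Z$ in the fiber of $X$ is cyclic. On any given face, each cell of $\supp Z$ agrees with some cell of $\supp X$. Applying this to the vertices and to the edge $\{u,v\}$ shows that $Z=\sum_{(i,j)\in\mathcal C}Z_{ij}[i,j]$ with $Z_{ij}\ge0$. Applying it to the edges of $H$ shows that all points of $\supp Z_{ij}$ are compatible with $z$. So $\varphi\ge0$ at these points. Now $\varphi$ is a sum of functions that each depend on the coordinates in one face of $\Gamma$. Therefore
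\[
\sum_{(i,j)\in\mathcal C}\langle Z_{ij},\varphi\rangle=\sum_{(i,j)\in\mathcal C}\langle X_{ij},\varphi\rangle=0 .
\]
Thus $\varphi$ vanishes on each $\supp Z_{ij}$, as claimed.

By Lemma \ref{lem:cycle}, $Y$ is in the fiber of $X$ and $\theta(X)\ne\theta(Y)$. Every step of a walk from $X$ to $Y$ in this fiber is a cyclic move, and some step has $\theta\ne0$. That step has degree at least $2k$.
\end{proof}

We recall from \cite{HS} the meaning of finiteness in Theorem \ref{thm:main}. With the $r_s$ for $s\notin T$ fixed, the model has a \emph{finite Markov basis up to symmetry} if there are values $r_t$ for $t\in T$ and a finite set $\mathcal B$ of moves of that size with the following property. For all larger values of the $r_t$, padding the elements of $\mathcal B$ with zeros and permuting the levels of each variable gives a Markov basis.

\begin{proof}[Proof of Theorem \ref{thm:main}]
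Padding and permuting preserve degrees. So Theorem \ref{thm:lower} rules out a finite Markov basis up to symmetry when $T$ contains a tangled edge.

If $T$ contains no tangled edge, then by Theorem \ref{thm:upper} the moves of degree at most $D$ form a Markov basis for all values of the $r_t$. Such a move $b$ uses at most $D$ levels of each variable $t$, since $b^+|_{\{t\}}=b^-|_{\{t\}}$. So we may take $r_t=D$ for $t\in T$, and let $\mathcal B$ consist of all moves of that size with degree at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Suppose first that there is no tangled edge. In an irreducible subcomplex $\Gamma_V$, choose a vertex $t$ whose star is minimal. Every neighbor of $t$ then lies in all facets that contain $t$, so $t$ lies in a single facet $E$. If $E\ne V$, then $(E,V\setminus\{t\})$ is a decomposition. Hence every irreducible induced subcomplex is a simplex, and Lemma \ref{lem:glue} gives $\gd(\Gamma,r)\le2$.

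Now suppose that there is a tangled edge, so that $\mu\ge2$. The lower bound is Theorem \ref{thm:lower}. For the upper bound, apply Theorem \ref{thm:upper} to $T=\{t:r_t>\mu\}$, which contains no tangled edge. Here $d\le(\#T+1)\mu^{m-\#T}\le\mu^m$ and $\delta\le m$. Since $3d\le2^{d+1}$ and $d+1\le\mu^{m+1}$, we get $\log_2D\le(d+1)^{m+2}\le\mu^{(m+1)(m+2)}$.
\end{proof}

To find the tangled edges, one need not inspect all induced subcomplexes.

\begin{cor}\label{cor:pieces}
Decompose $\Gamma$ repeatedly, in any way, until all pieces are irreducible. An edge is tangled if and only if it lies in one of these pieces and its ends have incomparable stars there.
\end{cor}

\begin{proof}
The condition is sufficient by definition. If it fails for $\{u,v\}$, then $T=\{u,v\}$ meets each piece in a laminar set. By Proposition \ref{prop:laminar} and Lemma \ref{lem:glue}, $\md(\Gamma,r)$ stays bounded as $r_u,r_v\to\infty$. By Theorem \ref{thm:lower}, the edge is not tangled.
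\end{proof}

\begin{ex}[Graphs]
Let $\Gamma$ be a graph, viewed as a one-dimensional complex. An edge on a cycle lies on an induced cycle, which is irreducible, so the edge is tangled. An irreducible graph with at least three vertices is $2$-connected, so a bridge is not tangled. Thus the Markov basis is finite up to symmetry exactly when every edge inside $T$ is a bridge. For bridgeless graphs, the converse of the independent set theorem is true. \qed
\end{ex}

\begin{ex}\label{ex:five}
Let $\Gamma$ have facets $123$, $124$, $15$, and $345$. Its only nonadjacent pair is $\{2,5\}$, and $134$ is not a face, so $\Gamma$ is irreducible. The star of $2$ is properly contained in the star of $1$, and the ends of every other edge have incomparable stars. So the maximal sets $T$ with a finite Markov basis up to symmetry are $\{1,2\}$, $\{2,5\}$, $\{3\}$, and $\{4\}$. The set $\{1,2\}$ is covered by none of the finiteness results cited in the introduction. \qed
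\end{ex}

The next example shows that the lower bound in Theorem \ref{thm:degree} can be attained, and that the upper bound must be exponential in a power of $\mu$.

\begin{ex}[No three-way interaction]\label{ex:sharp}
Let $\Gamma$ have facets $12$, $13$, and $23$. All three edges are tangled. For $r=(n,n,2)$ we have $\mu=n$, and $\md(\Gamma,r)=2n$ by \cite{DS}.

For $r=(n,n,3)$ we again have $\mu=n$. De Loera and Onn \cite{DO} proved that, given a rational polytope $\{y\ge0:Ay=c\}$, one can compute in polynomial time a fiber of $I\times J\times3$ tables that a coordinate projection maps bijectively onto the integer points of the polytope. Apply this to the equations $y_1+y_2=1$ and $y_3=2^ly_1$. We obtain a fiber with two elements whose difference has degree at least $2^l$, where $I$ and $J$ are bounded by a polynomial in $l$. Hence there is $\varepsilon>0$ such that $\md(\Gamma,(n,n,3))\ge2^{n^\varepsilon}$ for large $n$. \qed
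\end{ex}

The same tools answer the question for Graver bases. Padding and permuting levels preserve membership in the Graver basis, so here too finiteness up to symmetry is the same as bounded degree. The theorem below extends the cases $\#T=1$ \cite{HoS07,LR} and equal stars \cite{ADP}.

\begin{thm}\label{thm:graver}
Fix any values $r_s\ge2$ for $s\notin T$. The Graver basis of the model is finite up to symmetry, as $r_t\to\infty$ for all $t\in T$, if and only if the stars in $\Gamma$ of the vertices of $T$ form a chain under inclusion.
\end{thm}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:laminar}. Conversely, suppose that $u,v\in T$ have incomparable stars, and let $k=\min(r_u,r_v)$.

If $\{u,v\}\notin\Gamma$, let $e[i,j]$ be the unit table in which $u$ and $v$ have levels $i$ and $j$ and all other variables have level $1$. Then $b=\sum_{i=1}^k(e[i,i]-e[i,i+1])$, with indices modulo $k$, is a move of degree $k$. A move supported in $\supp b$ has zero marginals on $\{u\}$ and $\{v\}$, so it is an integer multiple of $b$. Hence $b$ is in the Graver basis.

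If $\{u,v\}\in\Gamma$, use the setup of Lemma \ref{lem:cycle} with $V=[m]$ and with $H$ the complete graph on $W$. By \eqref{eq:FG}, no member of $K$ separates. Write $X-Y$ as a conformal sum of Graver basis elements. They are supported in $\supp(X-Y)$, so they are cyclic. One of them has $\theta\ne0$, and so has degree at least $2k$.
\end{proof}

\section{Further Directions}\label{sec:further}

Theorem \ref{thm:degree} shows that, for a fixed complex, the single number $\mu$ decides whether the Markov degree stays bounded. It does not give the rate of growth. In Example \ref{ex:sharp} that rate changes when one fixed dimension goes from $2$ to $3$.

\begin{ques}
Suppose that $T$ contains a tangled edge. For which $\Gamma$ and which fixed dimensions is $\md(\Gamma,r)$ bounded by a polynomial in the $r_t$?
\end{ques}

When $T$ contains no tangled edge, our bound \eqref{eq:D} is doubly exponential in the number $\delta$ of growing variables that can share a face. We have no lower bound of this shape.

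\begin{ques}
Is the doubly exponential dependence on $\delta$ in Theorem \ref{thm:upper} necessary?
\end{ques}

Finally, a Markov basis is only the first step of a free resolution of the toric ideal. Our proofs do not address the later steps.

\begin{ques}
Suppose that $T$ contains no tangled edge, and fix $i\ge1$ and the $r_s$ with $s\notin T$. Are the $i$th syzygies of the toric ideal generated in degrees bounded independently of the $r_t$?
\end{ques}

\end{document}
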